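# Kalman Filtering with Intermittent Observations: An Elementary Proof of Weak Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the observations of a Kalman filter arrive according to a Bernoulli process, the prediction error covariance obeys a random Riccati equation (RRE). A theorem of Kar, Sinopoli, and Moura treats detectable systems with positive definite process noise. For every non-zero arrival probability, the covariance is stochastically bounded and converges weakly to a unique invariant distribution, whose mean is finite above the critical probability for mean stability. We give a short, self-contained proof. Composed in reverse order and started at zero, the Riccati maps produce an increasing sequence. A single run of $N$ consecutive arrivals, where $N$ is the state dimension, bounds the whole sequence. The effect of any other initial condition is at most a constant multiple of the increments of this sequence, and therefore vanishes. The proof needs only linear algebra and the monotone and dominated convergence theorems. The description of the support of the invariant distribution follows in a few more lines.

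## I. Introduction

### A. Background and Motivation

The error covariance of the Kalman filter [1] follows a Riccati recursion, which settles at a fixed point if the system is stabilizable and detectable. When observations cross a lossy network, the recursion becomes random. Sinopoli et al. [2] modeled the arrivals as a Bernoulli process and found a critical arrival probability below which the mean covariance is unbounded.

Kar, Sinopoli, and Moura [3, Theorem 9] studied the distribution of the covariance. By their theorem, it converges for every non-zero arrival probability. Their proof realizes the RRE as an order-preserving, strongly sublinear random dynamical system and invokes a limit set dichotomy from Chueshov's monograph [4]. One branch of the dichotomy is excluded by stochastic boundedness. This is proved in [3] for an invertible observation matrix. The general case is referred to Kar and Moura [5], whose arXiv version assumes observability. The support of the limit [3, Theorem 10] is then obtained from a theorem on Markov–Feller operators [6].

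A second route is due to Bougerol [7], who showed that Riccati maps are non-expansive in a Riemannian metric on the positive definite matrices. If the system is observable and controllable and its system matrix is invertible, a long enough run of arrivals is a strict contraction. Such a run also returns the covariance to a fixed bounded set; see [8, Lemmas 4 and 5] for both statements. Both properties can fail for a system that is merely detectable (Section VII). Related work includes that of Censi [9] and Xie [10] on semi-Markov and Markov arrivals. Bougerol [11] also studies almost sure stabilizability and the Riccati equation with random parameters; we have not compared its hypotheses with ours.

In this paper we prove the theorem of [3] under its original hypotheses, without a dichotomy theorem or a contraction metric. Let $F_t$ be the composition of the first $t$ Riccati maps in reverse order, and let $Z_t=F_t(0)$. The argument rests on two observations.

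1. Both Riccati maps send $0$ to the process noise covariance $Q$, so $F_t(Q)=Z_{t+1}$. Concavity then gives
$$0\preceq F_t(X)-Z_t\preceq\alpha\,(Z_{t+1}-Z_t)\qquad\text{for }0\preceq X\preceq\alpha Q,\ \alpha\ge1 .$$
Hence the initial condition is forgotten as soon as $\{Z_t\}$ is bounded.
2. The matrices $Z_t$ are optimal costs of a control problem in which an input can act whenever a packet arrives. One run of $N$ arrivals suffices to steer the state into the stable subspace, after which no input is needed. Hence $\{Z_t\}$ is bounded, whatever happens outside that run.

The ingredients are classical. Reversing the order of composition to obtain a monotone sequence goes back to Loynes [12]; see also [13]. The duality between filtering and control is Kalman's [1]. Bounding Riccati iterates by the cost of one good input is the textbook argument in the deterministic case [14], and the steering property is standard [15]. Runs of arrivals are used for observable systems in [8]. Concavity of the Riccati maps appears in [2] and underlies the sublinearity in [3], and related comparisons of costs occur in relaxed dynamic programming [16]. Our contribution is the pair of observations above, which we have not seen applied to the RRE.

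Section II sets up the model, and Section III states the results. Section IV introduces the control problem, and Section V proves the two lemmas on which everything rests. Section VI deduces the theorems. Section VII gives an example, and Section VIII concludes. Two textbook facts are proved in the Appendix for completeness.

### B. Notation and Preliminaries

We write $\mathbb S^N_+$ for the cone of positive semidefinite $N\times N$ matrices and $\|\cdot\|$ for the spectral norm. The relation $X\preceq Y$ means $Y-X\in\mathbb S_+^N$, and $X\gg0$ means that $X$ is positive definite. If $0\preceq X\preceq Y$, then $\|X\|\le\|Y\|\le\operatorname{Tr}Y$. A bounded increasing sequence in $\mathbb S_+^N$ converges, because its quadratic forms do.

**Weak convergence.** Let $C_b$ be the space of bounded continuous real functions on $\mathbb S_+^N$, and write $\langle g,\nu\rangle=\int g\,d\nu$. For probability measures, $\nu_t\Rightarrow\nu$ means that $\langle g,\nu_t\rangle\to\langle g,\nu\rangle$ for all $g\in C_b$. The support of $\nu$ is the set of points all of whose neighborhoods have positive measure. It is the smallest closed set of measure one.

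**Detectability.** Let $A\in\mathbb R^{N\times N}$ and $C\in\mathbb R^{M\times N}$. The pair $(A,C)$ is *detectable* if no complex vector $x\ne0$ satisfies $Cx=0$ and $Ax=\lambda x$ with $|\lambda|\ge1$. We use the following standard consequence, proved in the Appendix.

**Proposition 1.** If $(A,C)$ is detectable, then for every $y\in\mathbb R^N$ there are $v_0,\dots,v_{N-1}\in\mathbb R^M$ such that the vector
$$e=y+\sum_{j=0}^{N-1}(A^T)^jC^Tv_j$$
satisfies $(A^T)^ke\to0$ geometrically as $k\to\infty$.

## II. Problem Formulation

### A. System Model

Following [2], consider the system
$$\mathbf x_{t+1}=A\mathbf x_t+\mathbf w_t,\qquad \mathbf y_t=C\mathbf x_t+\mathbf v_t,$$
with independent white Gaussian noises of covariances $Q$ and $R\gg0$. The observation $\mathbf y_t$ reaches the estimator when $\gamma_t=1$. The variables $\gamma_0,\gamma_1,\dots\in\{0,1\}$ are i.i.d., with $\mathbb P(\gamma_t=1)=\overline\gamma$.

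For $\gamma\in\{0,1\}$, let
$$f_\gamma(X)=AXA^T+Q-\gamma AXC^T(CXC^T+R)^{-1}CXA^T. \tag{1}$$
These are continuous maps of $\mathbb S_+^N$ into itself. The conditional prediction error covariance solves the RRE
$$P_{t+1}=f_{\gamma_t}(P_t),\qquad P_0\in\mathbb S_+^N. \tag{2}$$
Only (1) and (2) are used below.

The transition operator $T$ of this Markov chain acts on probability measures by
$$(T\nu)(B)=(1-\overline\gamma)\,\nu(f_0^{-1}B)+\overline\gamma\,\nu(f_1^{-1}B). \tag{3}$$
Thus $P_t$ has law $T^t\delta_{P_0}$. A probability measure $\nu$ is *invariant* if $T\nu=\nu$.

### B. Stability Notions and the Critical Probability

**Definition 2.** The sequence $\{P_t\}$ is *stochastically bounded* if $\sup_t\mathbb P(\|P_t\|>r)\to0$ as $r\to\infty$.

**Definition 3.** The sequence $\{P_t\}$ is *bounded in mean* if the matrices $\mathbb E P_t$ have a common upper bound or, equivalently, if $\sup_t\mathbb E\operatorname{Tr}P_t<\infty$.

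The critical probability for mean stability is
$$\overline\gamma^{\rm bim}=\inf\big\{\overline\gamma\in[0,1]:\ \{P_t\}\text{ is bounded in mean for every }P_0\big\}. \tag{4}$$

## III. Main Results: Invariant Distribution

We first state the main theorem of [3].

**Theorem 4** ([3, Theorem 9]). Let $(A,C)$ be detectable, $Q\gg0$, and $\overline\gamma>0$.

i) For every $P_0$, the sequence $\{P_t\}$ is stochastically bounded. There is exactly one invariant probability measure $\mu^{\overline\gamma}$, and $T^t\nu\Rightarrow\mu^{\overline\gamma}$ for every probability measure $\nu$ on $\mathbb S_+^N$. In particular, $P_t$ converges in distribution to $\mu^{\overline\gamma}$ from every $P_0$.

ii) If $\overline\gamma>\overline\gamma^{\rm bim}$, then $\int\|Y\|\,\mu^{\overline\gamma}(dY)<\infty$.

The statement in [3] also lists stabilizability of $(A,Q^{1/2})$, which is automatic when $Q\gg0$.

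The same method identifies the support.

**Theorem 5** ([3, Theorem 10]). Let $(A,C)$ be detectable, $Q\gg0$, and $0<\overline\gamma<1$. Let $P^*$ be the unique fixed point of $f_1$ in $\mathbb S_+^N$, and put
$$\mathcal S=\{f_{i_1}\circ\cdots\circ f_{i_s}(P^*):\ s\ge0,\ i_1,\dots,i_s\in\{0,1\}\}.$$
Then $\operatorname{supp}\mu^{\overline\gamma}=\operatorname{cl}\mathcal S$, and $\mu^{\overline\gamma}(\{Y:Y\succeq P^*\})=1$.

## IV. Optimal Control Formulation

Define the *backward iterates*
$$F_t=f_{\gamma_0}\circ f_{\gamma_1}\circ\cdots\circ f_{\gamma_{t-1}},\qquad Z_t=F_t(0),$$
where $F_0$ is the identity. Reversing $(\gamma_0,\dots,\gamma_{t-1})$ does not change its law, so for each $t$
$$P_t\overset{d}{=}F_t(P_0). \tag{5}$$

In the rest of this section and in the next, $\{\gamma_k\}$ is an arbitrary fixed binary sequence. Given $z\in\mathbb R^N$ and inputs $u=(u_0,u_1,\dots)$ in $\mathbb R^M$, set
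$$z_0=z,\qquad z_{k+1}=A^Tz_k+\gamma_kC^Tu_k,\qquad J_t(u)=\sum_{k=0}^{t-1}\big(z_k^TQz_k+u_k^TRu_k\big).$$
The inputs may depend on the whole sequence $\{\gamma_k\}$. Completing the square gives the usual dynamic programming formula (see the Appendix).

**Proposition 6.** For all $t\ge0$, $z\in\mathbb R^N$, and $X\in\mathbb S_+^N$,
$$z^TF_t(X)z=\min_u\big\{J_t(u)+z_t^TXz_t\big\}. \tag{6}$$

In particular, $F_t$, $f_0$, and $f_1$ preserve order. Since $f_1(X)\preceq f_0(X)$ by (1), we also have
$$X\preceq Y,\quad\gamma\ge\gamma'\quad\Longrightarrow\quad f_\gamma(X)\preceq f_{\gamma'}(Y). \tag{7}$$

## V. Properties of the Backward Iterates

### A. Forgetting the Initial Condition

**Lemma 7.** Let $Q\gg0$. The sequence $\{Z_t\}$ is increasing. If it is bounded, with limit $Z$, then for every $X\in\mathbb S_+^N$
$$F_t(X)\to Z\qquad\text{and}\qquad F_t(X)\preceq\alpha Z\ \text{ for all }t, \tag{8}$$
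where $\alpha\ge1$ is any number with $X\preceq\alpha Q$.

*Proof.* Since $f_0(0)=f_1(0)=Q$, we have $Z_{t+1}=F_t(Q)\succeq F_t(0)=Z_t$.

Fix $z$. By (6), every input satisfies $J_t(u)\ge z^TZ_tz$. Therefore
$$J_t(u)+z_t^TXz_t\ \le\ J_t(u)+\alpha z_t^TQz_t\ \le\ \alpha\big(J_t(u)+z_t^TQz_t\big)-(\alpha-1)\,z^TZ_tz .$$
Minimizing over $u$ gives $F_t(X)\preceq\alpha F_t(Q)-(\alpha-1)Z_t$. Together with $F_t(X)\succeq F_t(0)$, this yields
$$Z_t\ \preceq\ F_t(X)\ \preceq\ Z_t+\alpha\,(Z_{t+1}-Z_t). \tag{9}$$
Both bounds tend to $Z$, and the upper bound is at most $\alpha Z_{t+1}\preceq\alpha Z$. ∎

### B. Boundedness

**Lemma 8.** Let $(A,C)$ be detectable. If $\gamma_\tau=\dots=\gamma_{\tau+N-1}=1$ for some $\tau$, then $\{Z_t\}$ is bounded.

*Proof.* Fix $z$, and take $u_k=0$ except at these $N$ times. Then
$$z_{\tau+N}=(A^T)^{\tau+N}z+\sum_{j=0}^{N-1}(A^T)^jC^Tu_{\tau+N-1-j},$$
and $z_{\tau+N+k}=(A^T)^kz_{\tau+N}$ for $k\ge0$. By Proposition 1, we can choose the $N$ free inputs so that $z_k\to0$ geometrically. For this input, $\sup_tJ_t(u)<\infty$, and (6) gives $z^TZ_tz\le J_t(u)$ for all $t$. Letting $z$ run through the coordinate vectors bounds $\operatorname{Tr}Z_t$. ∎

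## VI. Proofs of Theorems 4 and 5

### A. Proof of Theorem 4

*Part i).* Split $\{\gamma_k\}$ into disjoint blocks of length $N$. The blocks are independent, and each consists entirely of ones with probability $\overline\gamma^N>0$. Almost surely, therefore, some block does. By Lemmas 8 and 7, the limit $Z=\lim_tZ_t$ exists and (8) holds, almost surely. Let $\mu^{\overline\gamma}$ be the law of $Z$.

Choose a constant $\alpha\ge1$ with $P_0\preceq\alpha Q$. By (5) and (8),
$$\sup_t\mathbb P(\|P_t\|>r)\le\mathbb P(\alpha\|Z\|>r)\longrightarrow0\qquad(r\to\infty).$$
This is stochastic boundedness.

For any probability measure $\nu$ and any $g\in C_b$, (5), (8), and dominated convergence give
$$\langle g,T^t\nu\rangle=\int\mathbb E\,g(F_t(X))\,\nu(dX)\longrightarrow\mathbb E\,g(Z)=\langle g,\mu^{\overline\gamma}\rangle .$$
Thus $T^t\nu\Rightarrow\mu^{\overline\gamma}$. Since $f_0$ and $f_1$ are continuous, $T$ preserves weak convergence. So $T^{t+1}\nu$ tends both to $T\mu^{\overline\gamma}$ and to $\mu^{\overline\gamma}$, and $\mu^{\overline\gamma}$ is invariant. Any invariant $\nu$ satisfies $\nu=T^t\nu\Rightarrow\mu^{\overline\gamma}$, which proves uniqueness.

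*Part ii).* By (4), there is an arrival probability $\overline\gamma'<\overline\gamma$ at which the RRE started from $0$ is bounded in mean. Take i.i.d. uniform variables $U_k$ on $[0,1]$, and realize the two arrival sequences as $\gamma_k=\mathbb I(U_k\le\overline\gamma)$ and $\gamma_k'=\mathbb I(U_k\le\overline\gamma')$. Then $\gamma_k\ge\gamma_k'$, so (7) gives $Z_t\preceq Z_t'$ for the corresponding backward iterates. By monotone convergence and (5),
$$\mathbb E\|Z\|\le\mathbb E\operatorname{Tr}Z=\lim_t\mathbb E\operatorname{Tr}Z_t\le\sup_t\mathbb E\operatorname{Tr}Z_t'<\infty .\qquad∎$$

The same lemmas cover the variants mentioned in the discussion in [3].

- **Stochastic boundedness suffices.** Detectability and $\overline\gamma>0$ served only to bound $\{Z_t\}$ almost surely. This also follows if $\{P_t\}$ is stochastically bounded for one $P_0$. Indeed, $Z_t$ increases and $Z_t\preceq F_t(P_0)$, so $\mathbb P(\sup_t\|Z_t\|>r)\le\sup_t\mathbb P(\|P_t\|>r)$.
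- **Stable systems.** If $A$ is stable, the input $u=0$ bounds $\{Z_t\}$. So $\overline\gamma=0$ is allowed.
- **Infinite mean below the threshold.** If $\mathbb E\|Z\|<\infty$, then (5) and (8) give $\mathbb EP_t\preceq\alpha\,\mathbb EZ$ for every $P_0$. Hence $\mu^{\overline\gamma}$ has infinite mean when $0<\overline\gamma<\overline\gamma^{\rm bim}$.

### B. Proof of Theorem 5

Apply Lemmas 7 and 8 to the sequence $\gamma_k\equiv1$. They show that $f_1^t(X)$ tends to a limit $P^*$ independent of $X$. By continuity, $P^*$ is a fixed point of $f_1$, and it is then the only one.

Let $\Sigma=\operatorname{supp}\mu^{\overline\gamma}$. Almost surely $Z=\lim_tF_t(P^*)\in\operatorname{cl}\mathcal S$, so $\Sigma\subset\operatorname{cl}\mathcal S$.

Conversely, let $Y\in\Sigma$, and let $O$ be an open neighborhood of $f_i(Y)$. Then $f_i^{-1}O$ is an open neighborhood of $Y$. Invariance, (3), and $0<\overline\gamma<1$ give $\mu^{\overline\gamma}(O)>0$. Thus both $f_0$ and $f_1$ map $\Sigma$ into itself. Being closed and non-empty, $\Sigma$ contains $P^*=\lim_tf_1^t(Y)$, hence $\mathcal S$, hence $\operatorname{cl}\mathcal S$.

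Finally, by (7), $X\succeq P^*$ implies $f_i(X)\succeq f_1(P^*)=P^*$ for $i=0,1$. So $\operatorname{cl}\mathcal S\subset\{Y:Y\succeq P^*\}$. ∎

## VII. A Two-Dimensional Example

This example is not needed for the proofs. It shows why the arguments for observable systems recalled in Section I-A do not, as they stand, give Theorem 4.

Take $A=\operatorname{diag}(2,\tfrac12)$, $C=(1\ \ 0)$, $Q=I$, and $R=1$. The system is detectable but not observable, and
$$f_1(\operatorname{diag}(a,b))=\operatorname{diag}\Big(\frac{4a}{a+1}+1,\ \frac b4+1\Big).$$
The second diagonal entry of $f_1^t(\operatorname{diag}(a,b))$ is $4^{-t}b+\frac43(1-4^{-t})$. This is unbounded in $b$, so no run of arrivals returns every covariance to a fixed bounded set.

Nor is any power of $f_1$ a uniform strict contraction in the metric of [7]. The matrices $\operatorname{diag}(1,b)$ and $\operatorname{diag}(1,2b)$ are at distance $\log2$, and the distance between their images under $f_1^t$ tends to $\log2$ as $b\to\infty$.

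The argument of Lemma 8 needs neither property. If $\gamma_\tau=1$, one input at time $\tau$ cancels the first coordinate of the state, and the second coordinate decays by itself. Summing the costs gives
$$Z\preceq\operatorname{diag}\Big(\frac{4^{\tau+2}-1}{3},\ \frac43\Big).$$

## VIII. Conclusions

Theorem 4 follows from two deterministic facts about the backward iterates. One run of $N$ arrivals bounds the increasing sequence $\{Z_t\}$, and inequality (9) ties every other initial condition to that sequence. Each hypothesis has a single role: detectability supplies the input in Lemma 8, positive definiteness of $Q$ supplies the constant $\alpha$, and $\overline\gamma>0$ supplies the run. Since the two lemmas hold for individual binary sequences, they are also available for channels with memory.

## Appendix: Proofs of Propositions 1 and 6

*Proof of Proposition 1.* Factor the characteristic polynomial of $A$ into real polynomials as $pq$, where the roots of $p$ have modulus at least $1$ and those of $q$ have modulus less than $1$. Put
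$$\mathcal E=\operatorname{range}p(A^T),\qquad\mathcal R=\sum_{j=0}^{N-1}\operatorname{range}\big((A^T)^jC^T\big).$$
The subspace $\mathcal E$ is $A^T$-invariant, and $q(A^T)$ vanishes on it by the Cayley–Hamilton theorem. Hence $(A^T)^ke\to0$ geometrically for every $e\in\mathcal E$.

It remains to show that $\mathcal E+\mathcal R=\mathbb R^N$. The orthogonal complement of this sum is
$$\{x:\ p(A)x=0,\ \ CA^jx=0\text{ for }0\le j<N\},$$
which is $A$-invariant, again by Cayley–Hamilton. If it were non-zero, its complexification would contain an eigenvector $x$ of $A$ with $Cx=0$ and with eigenvalue a root of $p$. This contradicts detectability. ∎

*Proof of Proposition 6.* We first check that, for $X\in\mathbb S_+^N$,
$$z^Tf_\gamma(X)z=\min_{v\in\mathbb R^M}\big\{z^TQz+v^TRv+(A^Tz+\gamma C^Tv)^TX(A^Tz+\gamma C^Tv)\big\}. \tag{10}$$
For $\gamma=0$, the minimum is attained at $v=0$. For $\gamma=1$, put $S=CXC^T+R\gg0$ and $b=CXA^Tz$. The expression in braces equals
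$$z^Tf_0(X)z+2v^Tb+v^TSv,$$
whose minimum is $z^Tf_0(X)z-b^TS^{-1}b=z^Tf_1(X)z$. This proves (10), which also shows that $f_\gamma(X)\in\mathbb S_+^N$.

Formula (6) is trivial for $t=0$. If it holds for $t$, then
$$z^TF_{t+1}(X)z=z^TF_t(f_{\gamma_t}(X))z=\min_u\big\{J_t(u)+z_t^Tf_{\gamma_t}(X)z_t\big\}.$$
Applying (10) at $z_t$, with $v=u_t$, gives (6) for $t+1$. ∎
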